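\documentclass{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Area}{Area}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\vt}{\vartheta}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Sphericity of strictly pseudoconvex hypersurfaces\\ via the chains through a single point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
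We prove that if the small chains through a single point of a strictly pseudoconvex hypersurface in $\C^{n+1}$ bound holomorphic discs, then the hypersurface is spherical on the open set they sweep out. A strongly convex domain is biholomorphic to the ball as soon as the extremal discs through one boundary point are bounded by chains. The same method gives a sharp bound for the mean boundary length of the extremal discs through an interior point, attained exactly by circular domains.
\end{abstract}

\section*{Introduction}

Two invariant families of curves run transversally to the complex tangent bundle of a strictly pseudoconvex hypersurface $M\subset\C^{n+1}$. The \emph{chains} of Chern and Moser \cite{CM} solve an ordinary differential equation on $M$. The boundaries of Lempert's \emph{stationary discs} \cite{Le} solve a Riemann--Hilbert problem, and they reflect the Kobayashi geometry of the domain that $M$ bounds. For real-analytic $M\subset\C^2$, the traces of Segre varieties form a third family. On the sphere, all three consist of the circles cut out by complex lines. In $\C^2$ it is known that agreement of any two of the families forces $M$ to be spherical. This is due to Faran \cite{Fa} for chains and Segre varieties, and to Bertrand, Della Sala and Lamel for stationary discs and Segre varieties \cite{BDL1} and for stationary discs and chains \cite{BDL2}.

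These theorems use curves through every point of $M$. In \cite{BDL2}, curves shrinking to a given point show that this point is umbilical, and the argument is then repeated at the other points. We show that the curves through \emph{one} point already control the curvature on a whole open set. This holds in every dimension, and the discs do not have to be stationary.

A chain through $p$ is called \emph{small} if its direction at $p$ is sufficiently close to $T^c_pM$. Such a chain first describes a loop that is nearly a circle. We say that it \emph{bounds a holomorphic disc} if this first loop closes up smoothly and is the boundary of such a disc; see Definition~\ref{def:small}. Throughout, $n\geq1$ and smooth means $C^\infty$.

\begin{theorem}\label{thm:main}
Let $M\subset\C^{n+1}$ be a smooth strictly pseudoconvex hypersurface and let $p\in M$. If the small chains through $p$ bound holomorphic discs, then $M$ is locally spherical on the open subset of $M\setminus\{p\}$ that they sweep out. In particular, if $M$ is connected and real-analytic, then it is locally spherical everywhere.
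\end{theorem}

The hypothesis concerns $2n$ of the $4n$ parameters on which chains depend. For smooth $M$ the open set cannot be enlarged to a neighbourhood of $p$, since a sphere can be deformed away from the chains in question. If the large chains through $p$ are used as well, the conclusion becomes global.

\begin{theorem}\label{thm:ball}
Let $\Omega\subset\C^{n+1}$ be a smoothly bounded strongly convex domain. If for one point $p\in\partial\Omega$ the extremal discs through $p$ are bounded by chains, then $\Omega$ is biholomorphic to the ball.
\end{theorem}

For real-analytic hypersurfaces we obtain one-point versions of all three theorems quoted above.

\begin{corollary}\label{cor:three}
Let $M\subset\C^2$ be connected, real-analytic and strictly pseudoconvex, and let $p\in M$. Each of the following conditions implies that $M$ is locally spherical:
\begin{enumerate}
\item[(a)] the small chains through $p$ bound stationary discs;
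\item[(b)] the small chains through $p$ are traces of Segre varieties;
\item[(c)] the Segre varieties through $p$ with direction close to $T^c_pM$ cut out stationary discs.
\end{enumerate}
\end{corollary}

Our last result compares the two families on an arbitrary strongly convex domain. Chains are the critical curves of a length functional $\ell$, which we define in \eqref{e:length} and normalize so that the chains of the sphere have length $2\pi$. The extremal discs through an interior point form a copy of $\C\mathbb P^n$, which carries a natural symplectic volume.

\begin{theorem}\label{thm:length}
Let $\Omega\subset\C^{n+1}$ be a smoothly bounded strongly convex domain and let $q\in\Omega$. The mean length of the boundaries of the extremal discs through $q$ is at most $2\pi$. Equality holds if and only if $\Omega$ is biholomorphic to a circular domain by a map sending $q$ to $0$. If equality holds at two distinct points, then $\Omega$ is biholomorphic to the ball.
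\end{theorem}

The proofs do not expand the chain equation. Along each curve of a $2n$-parameter family, the complex structure of the normal bundle traces a loop $\mu$ of matrices. For closed chains through $p$ we show that $\ell=2\pi-\frac2{n+2}\Area(\mu)$, where $\Area$ is a signed area. These chains form a Lagrangian family, so $\ell$ is constant on it, and letting them shrink gives $\Area(\mu)=0$. If they bound holomorphic discs, then $\mu$ extends holomorphically, and zero area forces $\mu$ to be constant. The structure equations then produce an infinitesimal automorphism which is incompatible with nonzero curvature.

The variational view of chains goes back to Fefferman \cite{Fe} and was developed by Cheng, Marugame, Matveev and Montgomery \cite{CMMM}; our $\ell$ plays the role of their Kropina length. For Monge--Amp\`ere foliations, $\mu$ is the deformation tensor studied by Bland and Duchamp \cite{BlDu}, and the positivity of its area goes back to Bedford and Burns \cite{BeBu,Bu}. Characterizations of the ball under K\"ahler-type hypotheses on the Kobayashi metric itself can be found in \cite{GZ,Ge}. Unlike \cite{BDL2}, which treats $C^{12}$ hypersurfaces, we do not count derivatives.

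Section~\ref{sec:prelim} collects background, and Section~\ref{sec:fam} relates length to area. Theorems~\ref{thm:main} and~\ref{thm:ball} and Corollary~\ref{cor:three} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:length} in Section~\ref{sec:length}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Chern--Moser connection}

Let $\mathcal Y\to M$ be the Chern--Moser bundle. A point of $\mathcal Y$ determines a contact covector $\omega$ with positive Levi form, and a column $\vt=(\vt^1,\dots,\vt^n)^T$ of covectors that is unitary for this Levi form. Together, $\omega$ and $\vt$ span the annihilator of $T^{0,1}M$. We may therefore regard them as complex linear forms on $\C^{n+1}$.

\begin{theorem}[Chern--Moser \cite{CM}]\label{thm:CM}
On $\mathcal Y$ there are canonical real $1$-forms $\varphi,\psi$, a column $\beta$ of $1$-forms, and a matrix $\alpha$ of $1$-forms with $\alpha+\alpha^*=\varphi I$, such that
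\begin{align}
d\omega&=i\,\vt^T\wedge\bar\vt+\omega\wedge\varphi,\label{e:domega}\\
d\vt&=-\alpha\wedge\vt+\omega\wedge\beta,\label{e:dtheta}\\
d\varphi&=i\,\vt^T\wedge\bar\beta+i\,\beta^T\wedge\bar\vt+\omega\wedge\psi,\label{e:dphi}\\
d\tr\alpha&=i\,\bar\vt^T\wedge\beta+i(n+1)\,\vt^T\wedge\bar\beta-\tfrac n2\,\psi\wedge\omega,\label{e:dalpha}\\
d\beta&=(\varphi I-\alpha)\wedge\beta-\tfrac12\,\psi\wedge\vt+\Phi,\label{e:dbeta}\\
d\psi&=\varphi\wedge\psi+2i\,\beta^T\wedge\bar\beta+\Psi.\label{e:dpsi}
\end{align}
Here, with summation over repeated indices,
\[
\Phi^j=V^j_{k\bar l}\,\vt^k\wedge\bar\vt^l+P^j_k\,\vt^k\wedge\omega+Q^j_{\bar l}\,\bar\vt^l\wedge\omega,
\qquad
\Psi\equiv-2iP^j_k\,\vt^k\wedge\bar\vt^j \mod\omega,
\]
and $V^j_{j\bar l}=0$, $P^j_j=0$.
\end{theorem}

In the notation of \cite{CM}, $\vt^j=\omega^j$, $\alpha^j_k=\phi_k{}^j$ and $\beta^j=\phi^j$. Let $K$ be the norm of the Chern--Moser tensor if $n\geq2$, and let $K=|Q|^{1/2}$ if $n=1$. The function $K$ depends only on $\omega$, and it is divided by $u$ when $\omega$ is multiplied by $u>0$. The hypersurface is locally spherical on an open set exactly when $K=0$ there.

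\subsection{Chains and length}

Consider a curve $t\mapsto\gamma(t)$ in $M$ with $\omega(\partial_t)>0$, or a family of such curves. A lift to $\mathcal Y$ is \emph{adapted} if $\vt(\partial_t)=0$. We use the same letters for forms and their pull-backs, we abbreviate $\omega(\partial_t),\alpha(\partial_t),\dots$ to $\omega_t,\alpha_t,\dots$, and a dot denotes $\partial_t$. Adapted lifts can be changed by arbitrary functions $r>0$, $U\in U(n)$, $s\in\R$, with the effect
\begin{equation}\label{e:gauge}
\omega\mapsto r^2\omega,\quad \vt\mapsto rU\vt,\quad \beta\mapsto r^{-1}U\left(\beta+\tfrac s2\vt\right),\quad
\tr\alpha\mapsto\tr\alpha-d\log\det(rU)+\tfrac{ns}2\,\omega .
\end{equation}
The curve is a \emph{chain} if $\beta_t=0$ for an adapted lift. There is exactly one chain in each transversal direction.

Let $dZ$ be the standard holomorphic volume form of $\C^{n+1}$. Define $\lambda\colon\mathcal Y\to\C^*$ by $\omega\wedge\vt^1\wedge\dots\wedge\vt^n=\lambda\,dZ|_M$, and put
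\[
\eta=\imag\,(\tr\alpha+d\log\lambda).
\]
By \eqref{e:gauge}, the pull-back of $\eta$ is the same for all adapted lifts. By \eqref{e:dalpha},
\begin{equation}\label{e:deta}
d\eta=(n+2)\real\,(\bar\vt^T\wedge\beta).
\end{equation}
The \emph{length} of a closed transversal curve is
\begin{equation}\label{e:length}
\ell(\gamma)=-\frac2{n+2}\int_\gamma\eta .
\end{equation}
Formula \eqref{e:deta} shows that its critical points are the closed chains. A change of holomorphic coordinates alters $\eta$ by the differential of the argument of the Jacobian. Hence $\ell$ is a biholomorphic invariant of curves that bound a disc in the domain.

\subsection{Small chains}\label{sub:small}

After a polynomial automorphism of $\C^{n+1}$ with constant Jacobian, $p=0$ and $M$ is given near $0$, in coordinates $(z,w)\in\C^n\times\C$, by $\rho=0$ with
\[
\rho=\imag w-|z|^2-h(z,\real w),\qquad h(z,u)=O(|z|^3+|z||u|+u^2).
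\]
The transversal directions at $p$ are spanned by the vectors $(v,1)$, $v\in\C^n$. We call $v$ the \emph{slope}. On the Heisenberg hypersurface $\imag w=|z|^2$, the chain of slope $v\neq0$ is the circle
\[
\gamma^0(v,t)=\frac{i(1-e^{it})}{2|v|^2}\,(v,1).
\]
The contact form $2i\partial\rho$ restricts to $dt/(2|v|^2)$ on it.

Let $\gamma_v$ be the chain of $M$ with $\gamma_v(0)=p$ and slope $v$, parametrized so that $2i\partial\rho(\gamma_v')=1$. Let $\Lambda_r(z,w)=(rz,r^2w)$. As $r\to\infty$, the hypersurfaces $\Lambda_r(M)$ converge smoothly on compact sets to the Heisenberg hypersurface, and so do their chain equations. By the implicit function theorem, for $|v|>R$ with $R$ large there is a unique $\tau(v)$ with
\[
\big||v|^2\tau(v)-\pi\big|<\tfrac12,\qquad \real w\big(\gamma_v(\tau(v))\big)=0,
\]
and $\tau$ is smooth. Setting $\gamma(v,t)=\gamma_v(\tau(v)t/2\pi)$, we have
\begin{equation}\label{e:conv}
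\Lambda_r\gamma(rv,t)\longrightarrow\gamma^0(v,t)\quad\text{in }C^\infty\big(\{\tfrac12\leq|v|\leq2\}\times[0,2\pi]\big)\quad\text{as }r\to\infty.
\end{equation}

\begin{definition}\label{def:small}
Fix a sufficiently large $R$. The chain $\gamma_v$ is \emph{small} if $|v|>R$. It \emph{closes after one turn} if it is periodic with period $\tau(v)$. It \emph{bounds a holomorphic disc} if, in addition, it is parametrized by the boundary values of a map $f\colon\overline\Delta\to\C^{n+1}$ of class $C^1$ that is holomorphic in the unit disc $\Delta$.
\end{definition}

In the last case Cauchy's theorem gives the moment conditions
\begin{equation}\label{e:mom}
\int_{\gamma_v}z_j\,w^k\,dw=0,\qquad 1\leq j\leq n,\quad k\geq0.
\end{equation}
Note that a closed chain of large slope $v$ closes after one turn if its image under $\Lambda_{|v|}$ is $C^1$-close, as a closed curve, to the model circle. Indeed, its period then has the two properties that define $\tau(v)$.

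\subsection{Stationary discs}

A holomorphic disc $f$ attached to $M$ is \emph{stationary} if, for some positive function $a$ on $\partial\Delta$, the map $\tilde f=\zeta\,a\,\rho_Z(f)$ extends holomorphically to $\Delta$. Our discs are smooth up to the boundary, and their boundaries are transversal. Then $\tilde f\cdot f'$ is real and nonzero on $\partial\Delta$, hence constant, and we scale $\tilde f$ to make it $1$.

Given a smooth family of stationary discs, with $\zeta=e^{it}$ on the boundary, let $\theta_1$ be the multiple of the pulled-back contact form with $\theta_1(\partial_t)=1$. For a real tangent vector $\xi$ to the parameter space,
\begin{equation}\label{e:stat}
\theta_1(\xi)=\frac{\tilde f\cdot\xi f}{i\zeta}\qquad\text{on }\partial\Delta,
\end{equation}
where $\xi f$ is the derivative of the family in the direction $\xi$.

We use the following known facts, in which $\Omega$ is smoothly bounded and strongly convex. By \cite{Le}, the extremal discs of $\Omega$ are exactly the stationary ones, and they are smooth embeddings of $\overline\Delta$ with transversal boundary.
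\begin{enumerate}
\item[(S1)] (\cite{Le}) Through $q\in\Omega$ there is a unique extremal disc in each direction, and it depends smoothly on the direction. With $f(0)=q$, the assignment $\zeta f'(0)\mapsto f(\zeta)$ is a homeomorphism from the closed Kobayashi indicatrix onto $\overline\Omega$, and a diffeomorphism away from $0$.
\item[(S2)] (\cite{CHL,BPT}) Through $p\in\partial\Omega$ there is, up to parametrization, a unique extremal disc $f_v$ of each slope $v\in\C^n$. It can be chosen smooth in $v$, with $f_v(1)=p$. The boundaries of these discs cover $\partial\Omega$.
\item[(S3)] (\cite{Le,BB}) The stationary discs of the Heisenberg hypersurface through $0$ persist, with prescribed slope, under small perturbations. Thus for large $v$ the curve $\Lambda_{|v|}f_v(\partial\Delta)$ is $C^1$-close to the model circle.
\end{enumerate}

\section{Families of closed curves}\label{sec:fam}

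\subsection{The general case: a rotation formula}

Let $\B\subset\C^n$ be open, with coordinate $v$, and let $\gamma\colon\B\times\R/2\pi\mathbb Z\to M$ be a smooth family of closed curves with $\omega_t>0$. Locally in $v$ we choose an adapted lift and write
\[
\vt=F\,dv+G\,d\bar v,\qquad J=\det(\partial_t\gamma,\partial_{v_1}\gamma,\dots,\partial_{v_n}\gamma).
\]
Evaluating the definition of $\lambda$ on $\partial_t,\partial_{v_1},\dots,\partial_{v_n}$ gives
\begin{equation}\label{e:J}
\omega_t\det F=\lambda J.
\end{equation}
Call a point $(v,t)$ \emph{regular} if $F$ is invertible and $\mu=F^{-1}G$ has operator norm less than $1$. The matrix $\mu$ is independent of the lift. Near a regular point, $\omega,\vt,\bar\vt$ is a coframe and $\gamma$ is a local diffeomorphism. We can then write
\[
\beta=A\vt+B\bar\vt+e\,\omega,
\]
where $e=0$ if the curves are chains. The matrices $A$ and $B$ are analogues of the expansion and the shear of a family of light rays.

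\begin{lemma}\label{lem:rot}
At a regular point,
\begin{gather}
\dot F+\alpha_tF=\omega_t(AF+B\bar G),\qquad \dot\mu(I-\bar\mu\mu)^{-1}=\omega_tF^{-1}B\bar F,\label{e:mudot}\\
\eta_t=\omega_t\imag\tr A-\partial_t\arg J+\imag\tr\big(\dot\mu(I-\bar\mu\mu)^{-1}\bar\mu\big).\label{e:rot}
\end{gather}
\end{lemma}

\begin{proof}
Evaluate \eqref{e:dtheta} on $(\partial_t,\partial_{v_j})$ and on $(\partial_t,\partial_{\bar v_j})$. The terms containing $e$ cancel, and we obtain the first identity together with $\dot G+\alpha_tG=\omega_t(AG+B\bar F)$. Substituting $G=F\mu$ gives $F\dot\mu=\omega_tB\bar F(I-\bar\mu\mu)$, which is the second identity. It follows that
\[
\partial_t\log\det F+\tr\alpha_t=\omega_t\tr A+\tr\big(\dot\mu(I-\bar\mu\mu)^{-1}\bar\mu\big).
\]
Taking imaginary parts and using \eqref{e:J} gives \eqref{e:rot}.
\end{proof}

For a loop $\mu$ of matrices of norm less than $1$, we set
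\[
\Area(\mu)=\int_0^{2\pi}\imag\tr\big(\dot\mu(I-\bar\mu\mu)^{-1}\bar\mu\big)\,dt .
\]

\subsection{Pencils}

We call $\gamma$ a \emph{pencil} if $\gamma(v,0)=p$ and $\partial_t\gamma(v,0)=c(v)(v,1)$, with $c>0$, for all $v$. Then $F$ and $G$ vanish at $t=0$, so
\[
F=(1-e^{it})\tilde F,\qquad G=(1-e^{it})\tilde G,\qquad J=(1-e^{it})^n\tilde J,
\]
with $\tilde F,\tilde G,\tilde J$ smooth and periodic. For a real vector $\xi\in\C^n$ we have $\partial_t\xi\gamma(v,0)=(\xi c)(v,1)+c\,(\xi,0)$. Hence $\dot G(v,0)=0$, and $\dot F(v,0)$ is a nonzero multiple of a unitary matrix.

If $\tilde F(v,\cdot)$ is everywhere invertible, then $\mu=\tilde F^{-1}\tilde G$ is a smooth loop with $\mu(v,0)=0$. The matrix
\[
H=\tilde F^*\tilde F\big/\det(\tilde F^*\tilde F)^{1/n}
\]
is a smooth loop as well. It is independent of the lift, because it represents the conformal class of the Levi form.

\begin{definition}
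The parameter $v$ is \emph{$\epsilon$-round} if $\tilde F(v,\cdot)$ is everywhere invertible, $\tilde J(v,\cdot)$ has winding number $1$, and $\|\mu\|_{C^1}+\|H-I\|_{C^1}\leq\epsilon$ as functions of $t$. It is \emph{round} if this holds with $\epsilon=0$.
\end{definition}

\begin{example}\label{ex:model}
Every $v\neq0$ is round for the model pencil $\gamma^0$. By dilation we may take $|v|=1$. Modulo $\C(v,1)$, the derivative $\xi\gamma^0$ equals $w\cdot(\xi,0)$, which is complex linear in $\xi$. So $G=0$, and $\tilde J$ is a constant multiple of $e^{it}$. Write $\xi=\xi^\perp+\xi_1v$ with $\xi^\perp\perp v$. The complex tangent vector congruent to $(\xi,0)$ modulo $\C(v,1)$ has $z$-component $\xi^\perp+e^{it}\xi_1v$, of norm $|\xi|$. Thus $H=I$.
\end{example}

\begin{proposition}\label{prop:pencil}
Let $\gamma$ be a pencil of closed chains. Then $\ell$ is locally constant on $\B$, and at regular points $A$ is Hermitian and $B$ is symmetric. If $v$ is $\epsilon$-round with $\epsilon<1$, then $H\dot\mu(I-\bar\mu\mu)^{-1}$ is symmetric for all $t$, and
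\begin{equation}\label{e:lengtharea}
\ell=2\pi-\frac2{n+2}\Area(\mu).
\end{equation}
\end{proposition}

\begin{proof}
Since $\vt_t=\beta_t=0$, formula \eqref{e:deta} shows that $\partial_t$ lies in the kernel of the closed form $d\eta$. So $d\eta$ is invariant under the flow of $\partial_t$. At points with $t=0$ the form $\vt$ is zero, and hence so is $d\eta$. Therefore $d\eta=0$ everywhere, and $\ell$ is locally constant by Stokes' theorem.

At a regular point we get $\real(\bar\vt^T\wedge A\vt+\bar\vt^T\wedge B\bar\vt)=0$. Comparing types gives $A=A^*$ and $B=B^T$. By \eqref{e:mudot}, the matrix $F^*F\dot\mu(I-\bar\mu\mu)^{-1}=\omega_t\bar F^TB\bar F$ is symmetric for $0<t<2\pi$. The assertion about $H$ follows by continuity.

Finally, we integrate \eqref{e:rot} over $(0,2\pi)$. We have $\imag\tr A=0$, and $\arg J$ increases by $n\pi+2\pi$. Thus $\int\eta=\Area(\mu)-(n+2)\pi$.
\end{proof}

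\subsection{Positivity of the area}

Suppose that the loop $\mu$ consists of the boundary values of a matrix function of norm less than $1$, holomorphic in a smooth Jordan domain $D$ and smooth on $\overline D$. Then $\Area(\mu)$ is the integral over $\partial D$ of $-\imag\partial\log\det(I-\bar\mu\mu)$. Stokes' theorem gives
\begin{equation}\label{e:area}
\Area(\mu)=2\int_D\tr\big(\mu'(I-\bar\mu\mu)^{-1}\,\overline{\mu'}\,(I-\mu\bar\mu)^{-1}\big)\,dx\,dy .
\end{equation}
If $\mu$ is symmetric, the integrand is positive wherever $\mu'\neq0$. For $n\geq2$, however, antisymmetric matrices contribute with the opposite sign, and for discs that are not stationary we do not know that $\mu$ is symmetric. The next lemma shows that the weaker symmetry in Proposition~\ref{prop:pencil} suffices.

\begin{lemma}\label{lem:pos}
There is $\epsilon_0=\epsilon_0(n)\in(0,1)$ with the following property. Let $D$ be bounded by a smooth curve $\zeta(t)$ with $\|\zeta-e^{it}\|_{C^2}\leq\epsilon_0$. Let $\mu$ be holomorphic in $D$ and smooth on $\overline D$, and let $H$ be a smooth matrix function on $\partial D$. Assume that, as functions of $t$, they satisfy $\|\mu\|_{C^1}+\|H-I\|_{C^1}\leq\epsilon_0$, and that $H\dot\mu(I-\bar\mu\mu)^{-1}$ is symmetric. Then
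\[
\Area(\mu)\geq\int_D|\mu'|^2\,dx\,dy .
\]
\end{lemma}

\begin{proof}
All implied constants depend only on $n$, and $|\cdot|$ is the Hilbert--Schmidt norm. By the maximum principle, $\mu$ and $g=\mu'$ are $O(\epsilon_0)$ on $\overline D$. Extend $H$ to $\overline D$, using a radial cut-off, so that $H-I$ is $O(\epsilon_0)$ in $C^1(\overline D)$. Put
\[
E=Hg(I-\bar\mu\mu)^{-1},\qquad u=E-E^T.
\]
Then $u=0$ on $\partial D$. Since $g$ is holomorphic, we have pointwise
\[
u=g-g^T+O(\epsilon_0)|g|,\qquad \partial_{\bar\zeta}u=O(\epsilon_0)|g|.
\]
For functions vanishing on $\partial D$, the derivatives $\partial_\zeta$ and $\partial_{\bar\zeta}$ have equal $L^2$ norms. The Poincar\'e inequality therefore gives $\|u\|_{L^2}\leq C\|\partial_{\bar\zeta}u\|_{L^2}$. Consequently $\|g-g^T\|_{L^2}\leq C\epsilon_0\|g\|_{L^2}$. The integrand in \eqref{e:area} equals
\[
\tr(g\bar g)+O(\epsilon_0^2)|g|^2=|g|^2-\tfrac12|g-g^T|^2+O(\epsilon_0^2)|g|^2 .
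\]
Hence $\Area(\mu)\geq2(1-C\epsilon_0^2)\|g\|_{L^2}^2$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We prove a sharper statement. It uses only the moment conditions, and only a thin set of directions.

\begin{theorem}\label{thm:sharp}
Let $M$, $p$ and $\gamma$ be as in Section~\ref{sub:small}, with $R$ sufficiently large. Let $\B\subset\{|v|>R\}$ be open, connected and unbounded. Suppose that for each $v\in\B$ the chain $\gamma_v$ closes after one turn and satisfies \eqref{e:mom}. Then every $v\in\B$ is round, $\ell=2\pi$ on $\B$, and $M$ is locally spherical on the open set $\gamma(\B\times(0,2\pi))$.
\end{theorem}

\subsection{Pencils without shear}

We begin by showing that the curvature vanishes along a pencil of chains with $\mu=0$. In the next two statements $\gamma$ is a pencil such that $F$ is invertible and $G=0$ on $\B\times(0,2\pi)$. We pull the CR structure of $M$ back to this set. A \emph{CR vector field} is a real vector field whose local flow preserves that structure.

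\begin{lemma}\label{lem:field}
If a positive multiple of $\partial_t$ is a CR vector field on $\B\times(0,2\pi)$, then $K=0$ there.
\end{lemma}

\begin{proof}
Fix a constant real vector $\xi\neq0$ on $\B$. By \eqref{e:gauge}, the function $K\,|\vt(\xi)|^2$ does not depend on the adapted lift. It is thus determined by the CR structure and the projection to $\B$. The flow preserves both, so the function is independent of $t$. Computing it with a lift that is smooth across $t=0$, we see that it tends to $0$ as $t\to0$. Since $\vt(\xi)\neq0$ for $0<t<2\pi$, it follows that $K=0$.
\end{proof}

\begin{proposition}\label{prop:flat}
If the curves of the pencil are chains, then $A$ is a real multiple of $I$ and $K=0$ on $\B\times(0,2\pi)$.
\end{proposition}

\begin{proof}
We may assume that $\B$ is a ball, and we work on $\B\times(0,2\pi)$. By \eqref{e:mudot} we have $B=0$, so $\beta=A\vt$. The matrix $A$ is Hermitian by Proposition~\ref{prop:pencil}. Using the function $s$ in \eqref{e:gauge}, we arrange that $\tr A=0$. We will show that then $A=0$.

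Inserting $\beta=A\vt$ into \eqref{e:dbeta} and using \eqref{e:dtheta} gives $X\wedge\vt=\Phi$, where
\[
X=dA+\alpha A-A\alpha-\varphi A+A^2\omega+\tfrac12\psi I .
\]
Comparing coefficients, we find that $X^j_k\equiv-V^j_{k\bar l}\bar\vt^l-P^j_k\omega$ modulo $\vt^1,\dots,\vt^n$. As $V$ and $P$ are trace free, $\tr X$ is a combination of $\vt^1,\dots,\vt^n$. But $\tr X=|A|^2\omega+\frac n2\psi$ is real. Hence it vanishes, and
\[
\psi=-\tfrac2n|A|^2\omega .
\]
We substitute this into \eqref{e:dpsi} and compute modulo $\omega$:
\[
-\tfrac{2i}n|A|^2\,\vt^T\wedge\bar\vt\equiv2i\,(A\vt)^T\wedge\overline{A\vt}-2iP^j_k\,\vt^k\wedge\bar\vt^j .
\]
The trace of this identity reads $-2i|A|^2=2i|A|^2$. So $A=0$.

Now $\beta=0$ and $\psi=0$, and \eqref{e:dphi} gives $d\varphi=0$. Write $\varphi=-d\log g$ with $g>0$, and let $T$ be the multiple of $\partial_t$ with $\omega(T)=g$. By \eqref{e:domega} and \eqref{e:dtheta},
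\[
\mathcal L_T\omega=-\varphi(T)\,\omega,\qquad \mathcal L_T\vt=-\alpha(T)\,\vt .
\]
Thus $T$ is a CR vector field, and Lemma~\ref{lem:field} applies.
\end{proof}

The next lemma shows that no conjugate points appear in a limit of such chains.

\begin{lemma}\label{lem:limit}
Let $\gamma$ be a pencil of closed chains over $\B$. Let $\B_0\subset\B$ be an open set over which $\tilde F$ is invertible, $\mu=0$, and $\tilde J$ has winding number $1$. Then every $v\in\overline{\B_0}\cap\B$ is round.
\end{lemma}

\begin{proof}
Let $U(v,t)$ solve $\dot U+\alpha_tU=0$ with $U(v,0)=I$. Since $\alpha+\alpha^*=\varphi I$, it is a multiple of a unitary matrix. For $v\in\B_0$, Proposition~\ref{prop:flat} and \eqref{e:mudot} show that
\[
F(v,t)=\sigma(v,t)\,U(v,t)\,\dot F(v,0),\qquad G(v,t)=0,\qquad 0\leq t\leq2\pi,
\]
with a real function $\sigma$ that is positive for $0<t<2\pi$. By continuity, the same formulas hold for $v\in\overline{\B_0}\cap\B$, with $\sigma(v,\cdot)\geq0$ smooth.

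Suppose that $\sigma(v,t_0)=0$ for some $0<t_0<2\pi$. Then also $\dot\sigma(v,t_0)=0$. For a constant real vector $\xi$, equations \eqref{e:dtheta} and \eqref{e:dbeta} show that $y=\vt(\xi)$ and $\hat y=\beta(\xi)$ satisfy the linear system
\[
\partial_ty=-\alpha_ty+\omega_t\hat y,\qquad
\partial_t\hat y=(\varphi_tI-\alpha_t)\hat y-\tfrac12\psi_ty-\omega_t(Py+Q\bar y).
\]
Both $y$ and $\hat y$ vanish at $t_0$, so they vanish identically. This contradicts the invertibility of $\dot F(v,0)$.

Hence $\tilde F(v,\cdot)$ is everywhere invertible, and it is a multiple of a unitary matrix. So $\mu=0$ and $H=I$. The winding number of $\tilde J$ is $1$ by \eqref{e:J} and continuity.
\end{proof}

\subsection{Enforcing the moment conditions}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Over $\B$, the map $\gamma$ is a pencil of closed chains. The loops $\mu$, $H$ and the winding number of $\tilde J$ are unchanged by the dilations in \eqref{e:conv}. By Example~\ref{ex:model}, each $v\in\B$ is therefore $\epsilon(v)$-round, where $\epsilon(v)\to0$ as $|v|\to\infty$. We take $R$ so large that $\epsilon(v)\leq\epsilon_0$.

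By Proposition~\ref{prop:pencil}, $\ell$ is constant on the connected set $\B$, and hence so is $\Area(\mu)$. The latter tends to $0$ as $|v|\to\infty$, and $\B$ is unbounded. Thus
\begin{equation}\label{e:zero}
\Area(\mu)=0\quad\text{and}\quad\ell=2\pi\qquad\text{on }\B .
\end{equation}

Next we show that $\mu$ extends holomorphically. Fix $v\in\B$, and dilate so that $|v|=1$. Along the model circle, $\zeta=1+2iw$ equals $e^{it}$. For $R$ large, the curve $\zeta(t)$ along $\gamma_v$ is therefore $C^2$-close to $e^{it}$ and bounds a convex domain $D$. Differentiating \eqref{e:mom} in a direction $\xi$ gives
\[
\int_{\gamma_v}w^k\,\nu(\xi)\,dw=0\quad(k\geq0),\qquad\text{where }\ \nu=dz-\frac{\dot z}{\dot w}\,dw .
\]
So $\nu(\xi)$ is the boundary value of a holomorphic function on $D$ that is smooth on $\overline D$. Write $\nu=F_0\,dv+G_0\,d\bar v$. The matrices $F_0$ and $G_0$ extend holomorphically and vanish at the boundary point $w=0$. Hence $F_0/w$ and $G_0/w$ are holomorphic in $D$ and smooth on $\overline D$. In the model, $F_0/w=I$. So $F_0/w$ is close to $I$ on $\partial D$, and by the maximum principle it is invertible on $\overline D$.

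The components of $\nu$ and those of $\vt$ are two bases of the complex linear forms that annihilate $\dot\gamma$. Therefore $\mu=(F_0/w)^{-1}(G_0/w)$, and $\mu$ extends holomorphically to $D$.

Lemma~\ref{lem:pos} and \eqref{e:zero} now show that $\mu$ is constant in $t$. As $\mu(v,0)=0$, it vanishes. Proposition~\ref{prop:flat} and Lemma~\ref{lem:limit} complete the proof.
\end{proof}

Theorem~\ref{thm:main} is the case $\B=\{|v|>R\}$. Its last assertion follows because the curvature of a real-analytic hypersurface is real-analytic.

\begin{remark}
Let $M$ be connected, real-analytic and not locally spherical. Then at \emph{every} point $p$, the slopes of the small chains that bound holomorphic discs form a set of measure zero. Indeed, closing after one turn and \eqref{e:mom} amount to countably many real-analytic equations on the connected set $\{|v|>R\}$. If they held on a set of positive measure, they would hold identically, and Theorem~\ref{thm:sharp} would apply.
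\end{remark}

\begin{remark}
It matters that the chains have a point in common. Consider the hypersurface $|w|^2=(1-|z_1|^2)(1-|z_2|^2)$ over the bidisc. The circle $z=0$ is the fixed set of the automorphism $z\mapsto-z$, so it is a chain, and it bounds a stationary disc. By homogeneity, the same is true of all circles $z=\mathrm{const}$. This is a $2n$-parameter family that fills the hypersurface. Yet the hypersurface is nowhere spherical, since its Chern--Moser tensor is the Bochner tensor of the bidisc \cite{We}.
\end{remark}

\subsection{Continuation to large discs}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
By (S2), $\gamma(v,t)=f_v(e^{it})$ is a pencil of closed chains over $\C^n$. By (S3), the small ones close after one turn. Roundness is unaffected by reparametrizations that fix $t=0$ and the orientation. So Theorem~\ref{thm:sharp} shows that all large $v$ are round and have $\ell=2\pi$. By Proposition~\ref{prop:pencil}, $\ell=2\pi$ for all $v$.

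Let $\B_0$ be the interior of the set of round parameters, and let $v_0\in\overline{\B_0}$. By Lemma~\ref{lem:limit}, $v_0$ is round, so every $v$ near $v_0$ is $\epsilon_0$-round. For such $v$, formula \eqref{e:lengtharea} gives $\Area(\mu)=0$. Since $f_v(1)=p$, the matrices
\[
\mathcal M=\Big(f_v',\ \frac{\partial_vf_v}{1-\zeta}\Big),\qquad \mathcal N=\frac{\partial_{\bar v}f_v}{1-\zeta}
\]
are holomorphic in $\Delta$ and smooth on $\overline\Delta$. On the circle, $\tilde J=i\zeta\det\mathcal M$ has winding number $1$. By the argument principle, $\mathcal M$ is invertible on $\overline\Delta$. Applying $\vt$, which annihilates $f_v'$, we see that the last $n$ rows of $\mathcal M^{-1}\mathcal N$ form a holomorphic extension of $\mu$. By Lemma~\ref{lem:pos}, $\mu=0$. Lemma~\ref{lem:limit} now shows that all $v$ near $v_0$ are round, so $v_0\in\B_0$.

Thus $\B_0$ is nonempty, open and closed, and $\B_0=\C^n$. By Proposition~\ref{prop:flat} and (S2), $K=0$ on $\partial\Omega\setminus\{p\}$, and hence on $\partial\Omega$. A compact, simply connected spherical hypersurface is CR diffeomorphic to the sphere by its developing map \cite{BS}. This map and its inverse extend holomorphically by the Hartogs--Bochner theorem.
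\end{proof}

\subsection{Segre varieties}

For the third condition of Corollary~\ref{cor:three} we need an analogue of Proposition~\ref{prop:flat} for stationary discs. It holds in all dimensions.

\begin{proposition}\label{prop:stat}
Let $\gamma(v,t)=f_v(e^{it})$ be a pencil formed by the boundaries of a smooth family of stationary discs. If $F$ is invertible and $G=0$ on $\B\times(0,2\pi)$, then $K=0$ there.
\end{proposition}

\begin{proof}
By \eqref{e:stat}, $\theta_1(\xi)$ is real and $\zeta\theta_1(\xi)$ extends holomorphically. So $\theta_1(\xi)$ is a trigonometric polynomial of degree at most $1$, and it vanishes at $t=0$. Hence
\[
\theta_1=dt+(1-\cos t)\,\kappa_1+\sin t\,\kappa_2
\]
with $1$-forms $\kappa_1,\kappa_2$ on $\B$. At $t=0$, the covector on $M$ that defines $\theta_1$ is $dw/c$. Since $\partial_t\xi\gamma=(\xi c)(v,1)+c\,(\xi,0)$ there, we get $\kappa_2=dc/c$. With $x=-\cot(t/2)/c$, it follows that
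\[
\frac{\theta_1}{c\,(1-\cos t)}=dx+\frac{\kappa_1}c .
\]
The field $\partial/\partial x$ preserves this contact form and the forms $dv_j$. Because $G=0$, these forms together span the annihilator of $T^{0,1}$. So $\partial/\partial x$ is a CR vector field, and Lemma~\ref{lem:field} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
Case (a) is contained in Theorem~\ref{thm:main}.

The Segre varieties through $p$ are the curves $\rho(Z,\bar q)=0$ with $\rho(0,\bar q)=0$. They depend holomorphically on $\bar q$, and under the dilations $\Lambda_r$ they converge to those of the Heisenberg hypersurface, which are lines. After dilation, those of slope $v$ with $\frac12\leq|v|\leq2$ are therefore graphs $z=g(v,w)$, where $g$ is holomorphic in both variables and converges to $vw$ on compact sets. The limit lines are transversal to the limit hypersurface. So the traces converge smoothly to the model circles, and they bound discs in these graphs.

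In case (b) the small chains thus close after one turn and bound holomorphic discs, and Theorem~\ref{thm:main} applies.

In case (c), parametrize the discs by Riemann maps, which depend smoothly on $v$ \cite{BG}, so as to obtain a pencil. Modulo the tangent line to the disc, the variation in the direction $\xi$ is $(\partial_vg\cdot\xi,0)$. This is complex linear in $\xi$, and $\partial_vg/w$ is close to $1$. By Proposition~\ref{prop:stat}, $K=0$ on an open set, and hence everywhere.
\end{proof}

\section{The mean length of extremal discs}\label{sec:length}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Let $M=\partial\Omega$. By (S1), the rotations $f(\zeta)\mapsto f(e^{it}\zeta)$ of the extremal discs with $f(0)=q$ define a free circle action on $M$. Let $T$ be its generator, and let $\theta$ be the contact form with $\theta(T)=1$.

In suitable linear coordinates, the discs near a given one form a family $f_v$ with $f_v'(0)=c(v)(v,1)$, $c>0$. We apply Section~\ref{sec:fam} to $\gamma(v,t)=f_v(e^{it})$, using lifts with $\omega=\theta$. Since $\xi f(0)=0$, the right side of \eqref{e:stat} extends holomorphically. It is real on the circle, so it is constant. Thus $\theta=dt+\kappa$ with a $1$-form $\kappa$ in the variable $v$, and \eqref{e:domega} gives $d\kappa=i\,\vt^T\wedge\bar\vt$.

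The symplectic volume on the space of discs is that of $d\kappa$. Accordingly, we regard $\ell$ as a function on $M$ that is constant on orbits, and we write $\langle\cdot\rangle$ for the mean with respect to $\theta\wedge(d\theta)^n$. We will prove that
\begin{equation}\label{e:mean}
\langle\ell\rangle=2\pi-\frac{\langle\Area(\mu)\rangle}{n+1},\qquad \Area(\mu)\geq0 .
\end{equation}

\emph{Step 1: $\mu$ is holomorphic and symmetric.} Fix $v$. For $\zeta\in\overline\Delta$, let $L_\zeta$ be the kernel of the map
\[
T_v\C^n\otimes\C\to\C^{n+1}/\C f_v'(\zeta),\qquad \xi\mapsto\zeta^{-1}\,\xi f(\zeta).
\]
This map is injective on real vectors, by (S1) for $\zeta\neq0$ and by inspection for $\zeta=0$. So $L_\zeta$ has dimension $n$, depends holomorphically on $\zeta$, and satisfies $L_\zeta\cap\overline{L_\zeta}=0$. Moreover, $L_0$ is spanned by the vectors $\partial_{\bar v_j}$.

For $|\zeta|=1$ we have $L_\zeta=\ker\vt$. Hence $L_\zeta$ is Lagrangian for $d\kappa$, and the Hermitian form $i\,d\kappa(\xi,\bar\xi)$ is positive on it. The Lagrangian condition is holomorphic in $\zeta$, so it holds on $\overline\Delta$. The Hermitian form is then nondegenerate on each $L_\zeta$, because $L_\zeta\cap\overline{L_\zeta}=0$. By continuity it is positive on each $L_\zeta$.

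Applying this to $L_0$, we can change $v$ linearly so that $d\kappa=i\,dv^T\wedge d\bar v$ at the given point. The Hermitian form is negative on the span of the $\partial_{v_j}$, so this span meets each $L_\zeta$ only in $0$. It follows that
\[
L_\zeta=\{dv+\mu(\zeta)\,d\bar v=0\}
\]
with $\mu$ holomorphic, symmetric and of norm less than $1$, and with $\mu(0)=0$. On the circle, $\mu=F^{-1}G$. By \eqref{e:area}, $\Area(\mu)\geq0$, with equality only if $\mu\equiv0$. It also follows that $\det(f_v',\zeta^{-1}\partial_vf_v)$ has no zeros on $\overline\Delta$. So $J$ has winding number $n+1$.

\emph{Step 2: averaging.} By \eqref{e:gauge}, the form $\eta$ and the function $\imag\tr A$ are globally defined on $M$. Averaging \eqref{e:rot} gives
\[
\langle\eta(T)\rangle=\langle\imag\tr A\rangle-(n+1)+\frac1{2\pi}\langle\Area(\mu)\rangle .
\]
On the other hand, \eqref{e:deta} and $\bar\vt^T\wedge\vt=i\,d\theta$ yield
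\[
d\eta\wedge\theta\wedge(d\theta)^{n-1}=-\frac{n+2}n\,\imag\tr A\;\theta\wedge(d\theta)^n .
\]
By Stokes' theorem, the left side has the same integral over $M$ as $\eta\wedge(d\theta)^n=\eta(T)\,\theta\wedge(d\theta)^n$. Thus $\langle\imag\tr A\rangle=-\frac n{n+2}\langle\eta(T)\rangle$. Eliminating $A$ and using $\langle\ell\rangle=-\frac{4\pi}{n+2}\langle\eta(T)\rangle$, we obtain \eqref{e:mean}.

\emph{Step 3: equality.} By Step 1, equality holds if and only if $\mu$ is constant along every orbit. Since the circle action preserves $\theta$, this says that it acts by CR diffeomorphisms. In that case it extends to automorphisms $R_t$ of $\Omega$. These satisfy $R_t(f(\zeta))=f(e^{it}\zeta)$ on $\partial\Delta$, and hence on $\Delta$. The holomorphic map
\[
Z\mapsto\frac1{2\pi}\int_0^{2\pi}e^{-it}\big(R_t(Z)-q\big)\,dt
\]
sends $f(\zeta)$ to $\zeta f'(0)$. By (S1), it is a biholomorphism onto the indicatrix, which is circular, and it sends $q$ to $0$.

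Conversely, a biholomorphism onto a circular domain that sends $q$ to $0$ provides automorphisms of $\Omega$ fixing $q$ with derivative $e^{it}I$. By uniqueness of extremal discs, they act on these discs by rotation. So the circle action on $M$ is CR, and equality holds.

Finally, suppose that equality holds at two distinct points. The two automorphisms $R_\pi$ preserve the extremal disc through both points \cite{Le}, and their composition acts on it as a hyperbolic translation. The automorphism group of $\Omega$ is therefore noncompact, and $\Omega$ is biholomorphic to the ball by Wong's theorem \cite{Wo}.
\end{proof}

\end{document}
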